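\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[The Katznelson--Tzafriri theorem for positive operators]
{The Katznelson--Tzafriri theorem for positive Ces\`aro bounded operators}
\author{Claude}
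\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive Ces\`aro bounded operator $T$ on $L^p$,
$1\leq p\leq\infty$, with $\sigma(T)\subseteq\D\cup\{1\}$ satisfies
$\|T^{n+1}-T^n\|=O(n^{-\eps})$ for some $\eps>0$. For $p>1$ we also
obtain a maximal inequality and almost everywhere convergence. This
answers a question of Arnold under a weaker hypothesis than the one
proposed. For positive $p$-absolutely Ces\`aro bounded operators on
arbitrary Banach lattices, we find the optimal rate. These results
come from a domination theorem which needs no growth assumption: up to
an exponentially small error, $|T^n(I-T)^kx|$ is at most a constant
times $n^{-k/2}(2I-T)^{-n-1}|x|$. It also follows that a positive
operator whose spectrum omits a point of the unit circle satisfies
$\|T^n\|=O(\sqrt n)$ if it is Kreiss bounded, and is power bounded if
it is strongly Kreiss bounded.
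\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a complex Banach space is \emph{Ces\`aro bounded} if
\[
C_{\mathrm{ces}}(T)=\sup_{N\geq1}\Big\|\frac1N\sum_{j=0}^{N-1}T^j\Big\|<\infty.
\]
For $1\leq p<\infty$, the stronger property of being
\emph{$p$-absolutely Ces\`aro bounded} ($p$-ACB) means that
\[
C_{p,\mathrm{ac}}(T)=\sup_{N\geq1}\ \sup_{\|x\|=1}\
\frac1N\sum_{j=0}^{N-1}\|T^jx\|^p<\infty.
\]
The prefix $p$ is dropped when $p=1$. Both properties allow the powers
of $T$ to be unbounded.

Katznelson and Tzafriri \cite{KT} showed that, for a power bounded
operator, $\|T^n(I-T)\|\to0$ is equivalent to
\begin{equation}\label{eq:spec}
\sigma(T)\subseteq\D\cup\{1\}.
\end{equation}
We refer to \cite{BattySeifert} for a survey, and to
\cite{Seifert,ArnoldRK} for rates under prescribed growth of the
resolvent. Allan and Ransford \cite{AllanRansford} proved that
\eqref{eq:spec} gives $\|T^n(I-T)\|=o(\mu_n)$ whenever
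$\|T^n\|\leq\mu_n$ and $\mu_{n+1}/\mu_n\to1$. Convergence to zero,
however, does not survive the passage to averaged boundedness
conditions. L\'eka \cite{Leka} found a Ces\`aro bounded counterexample
on a Hilbert space with $\sigma(T)=\{1\}$. Answering a question of
Cohen, Cuny, Eisner and Lin \cite{CCEL}, Arnold
\cite[Section~7]{Arnold} constructed an operator on $\ell^1$ which
satisfies \eqref{eq:spec} and is $p$-ACB for every $p$, and for which
$\|T^n(I-T)\|$ is unbounded. That operator is not positive, and Arnold
asked in \cite[Question~8.2]{Arnold} whether \eqref{eq:spec} implies
$\|T^n(I-T)\|\to0$ for positive absolutely Ces\`aro bounded operators
on $L^p$, $1<p<\infty$.

We show that it does, and that Ces\`aro boundedness is enough. If $T$
is positive and Ces\`aro bounded on $L^p$, $1\leq p\leq\infty$, and
satisfies \eqref{eq:spec}, then
\[
\|T^{n+1}-T^n\|=O(n^{-\eps})
\]
for some $\eps>0$. When $p>1$, we even have
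\[
\Big\|\sup_{n\geq N}|T^{n+1}f-T^nf|\Big\|_p\leq CN^{-\eps}\|f\|_p.
\]
The norm estimate holds on every Banach lattice with non-trivial
convexity or non-trivial concavity. On an arbitrary Banach lattice the
differences $T^{n+1}-T^n$ remain bounded, but they need not tend to
zero. See Theorem~\ref{thmCesaro} and Example~\ref{exLattice}.

Under absolute Ces\`aro boundedness no geometric assumption is needed.
In Section~\ref{secACB} we prove that a positive $p$-ACB operator with
constant $K>1$ satisfying \eqref{eq:spec} obeys
\[
\|T^{n+1}-T^n\|=O\Big(n^{-\frac12\left(1-\frac{K-1}{pK}\right)}\Big),
\]
and that this rate is attained for every $p$ and $K$.

Both results follow from our main theorem, Theorem~\ref{thmDomination},
which assumes nothing about the growth of the powers or of the
resolvent. For every positive operator on a Banach lattice satisfying
\eqref{eq:spec} and every $k\geq0$, it gives the order inequality
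\begin{equation}\label{eq:intro-domination}
|T^n(I-T)^kx|\leq C_kn^{-k/2}(2I-T)^{-n-1}|x|+y,
\qquad \|y\|\leq C_ke^{-cn}\|x\|.
\end{equation}
The operator $(2I-T)^{-n-1}$ is an average of the powers $T^j$,
concentrated on $|j-n|=O(\sqrt n)$. Thus a single power is dominated
by an average of about $\sqrt n$ neighbouring powers, and each
difference gains a factor $n^{-1/2}$. Such a gain is classical for
convex combinations of the identity and a power bounded operator
\cite{FoguelWeiss,Dungey}. For Ces\`aro bounded operators, whose powers
may grow almost linearly on $\ell^2$, we need both the gain and the
averaging.

In Section~\ref{secKreiss} we apply the case $k=0$ to the Kreiss
conditions. Shields \cite{Shields} conjectured that Kreiss bounded
Hilbert space operators satisfy $\|T^n\|=O(\sqrt n)$. This fails even
for positive weighted shifts \cite{BonillaMuller}, and the general
bound for positive operators on $L^p$ is $O(n^{1-\eps})$
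\cite{ArnoldGap}. Positive strongly Kreiss bounded operators on $L^p$
have at most logarithmic growth \cite{ArnoldSK}, but need not be power
bounded \cite[Section~4]{CCEL}. We prove that, for a positive operator
on any Banach lattice with $\T\not\subseteq\sigma(T)$, the Kreiss
condition implies the bound of Shields and the strong Kreiss condition
implies power boundedness.

The proof of \eqref{eq:intro-domination} raises the phase of a vector
to a high power. This is the classical route to cyclicity of the
peripheral spectrum; see Lotz \cite{Lotz}. Cyclicity without growth
assumptions is the subject of the recent preprints \cite{Dobrick,Cyc}.
We do not use their results, but related tools appear there, including
Fourier series with operator coefficients in \cite{Cyc}. We combine the
phase argument with Vesentini's subharmonicity theorem, and then
discard an exponentially small family of paths, an idea familiar from
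ratio limit theorems \cite{KingmanOrey}. Carrying this out on a space
of sequences, where time is a coordinate, localizes the estimate to the
scale $\sqrt n$.

\subsection*{Notation and conventions}

The open unit disc and the unit circle are denoted by $\D$ and $\T$,
the non-negative integers by $\N_0$, and the spectral radius by
$r(T)$. All spaces are complex and nonzero, and $E$, $F$ are Banach
lattices. For integers $a\geq0$ and $L\geq1$ we put
\[
\Sigma_{a,L}(T)=\sum_{j=a}^{a+L-1}T^j,
\]
and we write $\Sigma_{a,L}$ when the operator is $T$. The constants
$c,C,C_k>0$ may change from line to line. They may depend on the
operator and on the space, but not on vectors or time parameters.

\section{Preliminaries}

\subsection{Banach lattices}

Our references are \cite{Schaefer,LT}. The spectral radius of a
positive operator belongs to its spectrum. For $e\in F_+$, Kakutani's
theorem identifies the principal ideal $F_e$ with a space $C(\Omega)$,
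$\Omega$ compact, in such a way that $e$ becomes the constant
function~$1$.

We call an invertible operator $U$ on $F$ \emph{unimodular} if
$|Uy|=|y|$ for all $y\in F$. Such an operator is an isometry. It acts
on each $F_e=C(\Omega)$ as multiplication by the unimodular function
$Ue$, because $f(\omega)=0$ implies $(Uf)(\omega)=0$. If $F$ is
Dedekind complete, then every $u\in F$ can be written as
\begin{equation}\label{eq:polar}
u=U|u|\qquad\text{with $U$ unimodular.}
\end{equation}
Indeed, by the Maeda--Ogasawara theorem \cite[Section~50]{LZ}, the real
part of $F$ is an ideal in the lattice of continuous extended real
functions, finite on a dense set, on an extremally disconnected compact
space. Take $u/|u|$ on $\{0<|u|<\infty\}$ and $1$ off the closure of
this set. This bounded continuous function on a dense open set extends
continuously to the whole space, and $U$ is multiplication by the
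extension.

The lattice $E$ is \emph{$q$-concave}, respectively \emph{$p$-convex},
with constant $M$ if
\[
\Big(\sum\|x_j\|^q\Big)^{1/q}\leq M\Big\|\Big(\sum|x_j|^q\Big)^{1/q}\Big\|,
\quad\text{respectively}\quad
\Big\|\Big(\sum|x_j|^p\Big)^{1/p}\Big\|\leq M\Big(\sum\|x_j\|^p\Big)^{1/p},
\]
for all finite families in $E$. It has \emph{non-trivial concavity} if
it is $q$-concave for some $q<\infty$, and \emph{non-trivial convexity}
if it is $p$-convex for some $p>1$. The space $L^p$ has the first
property for $p<\infty$ and the second for $p>1$. If $E$ has
non-trivial convexity, then $E^*$ has non-trivial concavity
\cite[Proposition~1.d.4]{LT}. We use $q$-concavity only through its
consequence
\begin{equation}\label{eq:concave}
\sum\|x_j\|^q\leq M^q\Big\|\sum x_j\Big\|^q\qquad(x_j\in E_+).
\end{equation}

Finally, given $x_1,\ldots,x_m\in E_+$ and $\varphi\in E^*_+$, there are
$\varphi_1,\ldots,\varphi_m\in E_+^*$ with
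\begin{equation}\label{eq:sup}
\sum_j\varphi_j=\varphi,\qquad
\Big\langle\bigvee_jx_j,\varphi\Big\rangle=\sum_j\langle x_j,\varphi_j\rangle.
\end{equation}
This is the Hahn--Banach theorem for the sublinear functional
$(y_j)\mapsto\langle\bigvee_jy_j,\varphi\rangle$ on real $m$-tuples.

\subsection{A maximum principle for the spectrum}

Vesentini's theorem states that the spectral radius of an analytic
operator-valued function is subharmonic; see
\cite[Theorem~3.4.7]{Aupetit}. We need the following well-known
consequence.

\begin{lemma}\label{lemMax}
Let $S_0,S_1$ be operators on a Banach space with $r(S_0+tS_1)\leq1$
for all $t\in\overline\D$. If $1\in\sigma(S_0)$, then
$1\in\sigma(S_0+S_1)$.
\end{lemma}

\begin{proof}
The function $\psi(t)=r(I+S_0+tS_1)$ is subharmonic on $\mathbb C$. For
$|t|\leq1$ we have $\psi(t)\leq2$, with equality if and only if
$1\in\sigma(S_0+tS_1)$. Since $\psi(0)=2$, the maximum principle gives
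$\psi=2$ on $\D$. Upper semicontinuity then gives $\psi(1)=2$.
\end{proof}

\subsection{Negative binomial averages}

If $r(T)\leq1$, we set
\[
G_n=(2I-T)^{-n-1}=\sum_{j=0}^\infty w_n(j)T^j,
\qquad w_n(j)=\binom{n+j}{j}2^{-n-j-1}.
\]
The weights $w_n$ form a probability distribution with mean $n+1$.

\begin{lemma}\label{lemWeights}
Let $T$ be positive with $r(T)\leq1$, and let $n\geq1$. For every
integer $L$ with $\sqrt n\leq L\leq3\sqrt n$,
\begin{equation}\label{eq:G-upper}
G_n\leq\frac CL\sum_{m=0}^\infty e^{-|m-n/L|/4}\,\Sigma_{mL,L}.
\end{equation}
In the other direction,
\begin{equation}\label{eq:G-lower}
\Sigma_{n,\lfloor\sqrt n\rfloor+1}\leq C\sqrt n\,G_n.
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, $w_n(n)$ is comparable to $n^{-1/2}$. For
$j\geq1$,
\[
\frac{w_n(j)}{w_n(j-1)}=1-\frac{j-n}{2j},
\]
so $w_n$ is largest at $j=n$. This ratio is at most $1-1/(4\sqrt n)$
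for $j\geq n+\sqrt n$, and at least $1+1/(2\sqrt n)$ for
$j\leq n-\sqrt n$. Hence
$w_n(j)\leq Cn^{-1/2}e^{-|j-n|/(4\sqrt n)}$ for all $j$. If
$mL\leq j<(m+1)L$, then $|j-n|/\sqrt n\geq|m-n/L|-1$, and
\eqref{eq:G-upper} follows. For $n<j\leq n+\sqrt n$ the ratio is at
least $1-1/(2\sqrt n)$. Thus $w_n(j)\geq w_n(n)/2$ in this range, which
gives \eqref{eq:G-lower}.
\end{proof}

\section{Resolvent estimates under a rotation}

Throughout this section, $F$ is Dedekind complete, $A$ and $B$ are
positive operators on $F$, and $P=A+B$. We assume that
\begin{equation}\label{eq:AB}
r(P)\leq1,\qquad
1\notin\sigma(\lambda A+B)\quad\text{for all }\lambda\in\T\setminus\{1\}.
\end{equation}
We show that rotating $A$ by an angle $\theta$ reduces the resolvent as
much as multiplying $P$ by $e^{-c\theta^2}$, up to a rapidly convergent
remainder.

\begin{prop}\label{propRotation}
There exist $c,C>0$ with the following property. For every $y\in F$
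and $0<|\theta|\leq\pi$, there is an operator $V$ on $F$ such that
$0\leq V\leq CP$, $\|V^n\|\leq Ce^{-cn}$ for all $n\geq0$, and
\[
\big|(I-e^{i\theta}A-B)^{-1}y\big|
\leq(I-e^{-c\theta^2}P)^{-1}|y|+\sum_{n=0}^\infty V^n|y|.
\]
\end{prop}

The proof uses two lemmas. If $P$ is thought of as a kernel, the first
allows us to weight each transition by a function of its change of
phase. We write $z$ for the identity function on $\T$.

\begin{lemma}\label{lemCalculus}
Let $\lambda\in\T$ and let $U$ be unimodular. There is a unique bounded
linear map $h\mapsto P_{\lambda,U}[h]$ from $C(\T)$ to $\mathcal L(F)$
such that
\[
P_{\lambda,U}[z^j]=U^{-j}(\lambda^jA+B)U^j\qquad(j\in\Z).
\]
For $h\in C(\T)$, it has the following properties.
\begin{enumerate}[(i)]
\item $|P_{\lambda,U}[h]y|\leq\|h\|_\infty P|y|$ for all $y\in F$.
\item If $h\geq0$, then $P_{\lambda,U}[h]\geq0$.
\item $P_{\lambda,U}[h(z^m)]=P_{\lambda^m,U^m}[h]$ for all $m\geq1$.
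\end{enumerate}
\end{lemma}

\begin{proof}
Define $P_{\lambda,U}[h]$ by linearity when $h$ is a trigonometric
polynomial. Then (iii) is clear. Fix $y\in F$ and put
$e=(2I-P)^{-1}|y|$. Since $|y|\leq2e$ and $Pe\leq2e$, the ideal
$F_e=C(\Omega)$ contains $y$ and is invariant under $A$ and $B$. On
this ideal $U$ is multiplication by a unimodular function $\tau$. For
$\omega\in\Omega$, the positive functionals $f\mapsto(Af)(\omega)$ and
$f\mapsto(Bf)(\omega)$ are given by positive measures $\mu_\omega$ and
$\nu_\omega$. Therefore
\[
(P_{\lambda,U}[h]y)(\omega)
=\int_\Omega h\big(\lambda\overline{\tau(\omega)}\tau\big)\,y\,d\mu_\omega
+\int_\Omega h\big(\overline{\tau(\omega)}\tau\big)\,y\,d\nu_\omega.
\]
This proves (i) and (ii) for trigonometric polynomials. By (i), the map
extends continuously to $C(\T)$. The three properties pass to the
extension by approximation with Fej\'er means.
\end{proof}

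The second lemma says that paths along which the phase rarely changes
have exponentially small weight, uniformly in $U$.

\begin{lemma}\label{lemGap}
There exist $\eta,b,\rho\in(0,1)$, $C>0$ and a continuous function
$\chi:\T\to[0,1]$, with $\chi(z)=1$ for $|z-1|\leq\eta$, such that
\[
\big\|P_{\lambda,U}[\chi+b(1-\chi)]^n\big\|\leq C\rho^n\qquad(n\geq0)
\]
for every unimodular $U$ and every $\lambda\in\T$ with
$\re\lambda\leq0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of all such pairs $(\lambda,U)$. For
$h\in C(\T)$, let $\mathbf P[h]$ be the direct sum of the operators
$P_{\lambda,U}[h]$, acting on the Banach lattice
$\ell^\infty(\mathcal I;F)$. By Lemma~\ref{lemCalculus}(i),
\begin{equation}\label{eq:bigP}
\|\mathbf P[h]^n\|\leq\|h\|_\infty^n\|P^n\|,
\qquad\text{and so}\qquad r(\mathbf P[h])\leq\|h\|_\infty.
\end{equation}
By \eqref{eq:AB} and compactness,
\[
M=\sup\big\{\|(I-\lambda A-B)^{-1}\|:\lambda\in\T,\ \re\lambda\leq0\big\}<\infty.
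\]
Since $P_{\lambda,U}[z]=U^{-1}(\lambda A+B)U$ and $U$ is an isometry,
$I-\mathbf P[z]$ has an inverse of norm at most $M$.

Choose $\eta\in(0,1)$ with $2\eta M\|P\|<1$. Let $\chi:\T\to[0,1]$ be
continuous, equal to $1$ for $|z-1|\leq\eta$ and to $0$ for
$|z-1|\geq2\eta$. Put
\[
h_t=\chi+t(1-\chi)z\qquad(t\in\overline\D).
\]
Then $\|h_t\|_\infty\leq1$, so $r(\mathbf P[h_t])\leq1$. Moreover,
$|h_1-z|=\chi|1-z|\leq2\eta$. By \eqref{eq:bigP} we get
$\|\mathbf P[h_1]-\mathbf P[z]\|<1/M$, and hence
$1\notin\sigma(\mathbf P[h_1])$. Lemma~\ref{lemMax} now shows that
$1\notin\sigma(\mathbf P[\chi])$.

The operator $\mathbf P[\chi]$ is positive and has spectral radius at
most $1$. Consequently $r(\mathbf P[\chi])<1$. By upper semicontinuity
of the spectral radius, there is $b\in(0,1)$ such that
$r(\mathbf P[\chi+b(1-\chi)])<1$. Any $\rho$ strictly between this
number and $1$ has the required property.
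\end{proof}

\begin{proof}[Proof of Proposition~\ref{propRotation}]
Take $\eta,b,\rho,\chi$ from Lemma~\ref{lemGap}, and fix $\gamma>0$
with $b^{-\gamma}\rho<1$. Put $\lambda=e^{i\theta}$ and
$u=(I-\lambda A-B)^{-1}y$, and write $u=U|u|$ as in \eqref{eq:polar}.
Applying $U^{-1}$ to $u=y+(\lambda A+B)u$ gives
\[
|u|=U^{-1}y+P_{\lambda,U}[z]\,|u|.
\]
By Lemma~\ref{lemCalculus}(ii), real functions give real operators.
Taking real parts, we obtain
\begin{equation}\label{eq:Kato}
|u|\leq|y|+P_{\lambda,U}[\re z]\,|u|.
\end{equation}

Let $m=\lfloor\pi/|\theta|\rfloor$ and
$\delta=\eta^2\theta^2/(2\pi^2)$. Then $\pi/2<m|\theta|\leq\pi$, so
$\re\lambda^m\leq0$. If $z\in\T$ and $\chi(z^m)<1$, then
$m|z-1|\geq|z^m-1|>\eta$, and therefore
\[
\re z=1-\tfrac12|z-1|^2\leq1-\delta\leq e^{-\delta}.
\]
It follows that
$\re z\leq\chi(z^m)+e^{-\delta}(1-\chi(z^m))$ on all of $\T$. Define
the positive operators
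\[
P_0=P_{\lambda^m,U^m}[\chi],\qquad
P_1=P_{\lambda^m,U^m}[1-\chi],\qquad
Q=P_0+e^{-\delta}P_1,
\]
and note that $P_0+P_1=P$. By \eqref{eq:Kato} and
Lemma~\ref{lemCalculus}(ii), (iii),
\begin{equation}\label{eq:subsolution}
|u|\leq|y|+Q|u|.
\end{equation}

Set $V=b^{-\gamma}(P_0+bP_1)$. Then $0\leq V\leq b^{-\gamma}P$, and
Lemma~\ref{lemGap} gives $\|V^n\|\leq C(b^{-\gamma}\rho)^n$. Let
$\Pi_{n,l}\geq0$ be the sum of all products of $n$ factors of which
$l$ are $P_1$ and $n-l$ are $P_0$, so that
$(P_0+tP_1)^n=\sum_{l=0}^nt^l\,\Pi_{n,l}$ for every scalar $t$.
Considering separately $l\geq\gamma n$ and $l<\gamma n$, we see that
\[
e^{-\delta l}\leq e^{-\gamma\delta n}+b^{l-\gamma n}.
\]
Multiplying by $\Pi_{n,l}$ and summing over $l$ yields
\begin{equation}\label{eq:words}
0\leq Q^n\leq e^{-\gamma\delta n}P^n+V^n.
\end{equation}
In particular $\|Q^n\|\to0$, since $r(P)\leq1$. We may thus iterate
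\eqref{eq:subsolution} to get $|u|\leq\sum_{n\geq0}Q^n|y|$. Together
with \eqref{eq:words}, this proves the proposition with
\[
c=\min\big\{\gamma\eta^2/(2\pi^2),\,-\log(b^{-\gamma}\rho)\big\}.
\qedhere
\]
\end{proof}

\section{Domination of the powers}

We can now prove the main theorem. Recall that $G_n=(2I-T)^{-n-1}$.

\begin{thm}\label{thmDomination}
Let $T$ be a positive operator on a Banach lattice $E$ such that
$\sigma(T)\subseteq\D\cup\{1\}$. There exist $c>0$ and constants $C_k$,
$k\in\N_0$, with the following property. For all $k\in\N_0$, $n\geq1$
and $x\in E$, there is $y\in E_+$ such that
\[
|T^n(I-T)^kx|\leq C_kn^{-k/2}G_n|x|+y,
\qquad\|y\|\leq C_ke^{-cn}\|x\|.
\]
\end{thm}

\begin{proof}
Fix $x\in E$. For $|\theta|\leq\pi$ and $n\geq0$, put
\begin{equation}\label{eq:un}
u_n(\theta)=(2I-e^{i\theta}T)^{-n-1}x
=\sum_{j=0}^\infty w_n(j)e^{ij\theta}T^jx.
\end{equation}
We first show that, for suitable $c,C>0$,
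\begin{equation}\label{eq:Gaussian}
y_n(\theta):=\big(|u_n(\theta)|-e^{-cn\theta^2}G_n|x|\big)^+
\quad\text{satisfies}\quad
\|y_n(\theta)\|\leq Ce^{-cn}\|x\|.
\end{equation}
Since $y_n(0)=0$, we may assume that $\theta\neq0$.

We regard $E$ as a closed sublattice of $E^{**}$. On the Dedekind
complete Banach lattice $F=\ell^\infty(\N_0;E^{**})$, define
\[
A(f_0,f_1,\ldots)=\tfrac12(T^{**}f_0,T^{**}f_1,\ldots),\qquad
B(f_0,f_1,\ldots)=\tfrac12(0,f_0,f_1,\ldots).
\]
These positive operators commute. Hence, for $\lambda\in\T$,
\[
\sigma(\lambda A+B)\subseteq\tfrac12\big(\lambda\sigma(T)+\overline\D\big).
\]
The set on the right lies in $\overline\D$. It contains $1$ only if
$\overline\lambda\in\sigma(T)$, which forces $\lambda=1$. Thus
\eqref{eq:AB} holds, and we apply Proposition~\ref{propRotation} to the
vector $f=(x/2,0,0,\ldots)$.

Put $s=e^{-c\theta^2}$. Solving one coordinate at a time, we find
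\[
\big((I-e^{i\theta}A-B)^{-1}f\big)_n=u_n(\theta)
\]
and
\[
\big((I-sP)^{-1}|f|\big)_n=s^n(2I-sT)^{-n-1}|x|\leq s^nG_n|x|.
\]
For $j<n$, the $n$-th coordinate of $P^j|f|$ is zero. The same is true
of $V^j|f|$, because $0\leq V\leq CP$. Consequently
\[
0\leq y_n(\theta)\leq\sum_{j\geq n}\big(V^j|f|\big)_n
\]
in $E^{**}$, and \eqref{eq:Gaussian} follows from
$\|V^j\|\leq Ce^{-cj}$.

We now recover the powers of $T$ by Fourier inversion. Let $n\geq1$.
By \eqref{eq:un},
\begin{equation}\label{eq:inversion}
T^n(I-T)^kx=\frac1{2\pi}\int_{-\pi}^\pi\Psi(\theta)u_n(\theta)\,d\theta,
\qquad
\Psi(\theta)=\sum_{l=0}^k(-1)^l\binom kl\frac{e^{-i(n+l)\theta}}{w_n(n+l)}.
\end{equation}
The Beta integral gives
$w_n(j)^{-1}=n2^{n+1}\int_0^1(2t)^j(1-t)^{n-1}\,dt$, so that
\[
\Psi(\theta)=8ne^{-in\theta}\int_0^1t\,\big(4t(1-t)\big)^{n-1}
\big(1-2te^{-i\theta}\big)^k\,dt.
\]
With $v=2t-1$, we have
$(4t(1-t))^{n-1}=(1-v^2)^{n-1}\leq e^{1-nv^2}$ and
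$|1-2te^{-i\theta}|\leq|\theta|+|v|$. Hence
\[
|\Psi(\theta)|\leq4en\int_\R e^{-nv^2}(|\theta|+|v|)^k\,dv
\leq C_k\sqrt n\,\big(|\theta|+n^{-1/2}\big)^k,
\]
and therefore
\[
\int_{-\pi}^\pi|\Psi(\theta)|e^{-cn\theta^2}\,d\theta\leq C_kn^{-k/2},
\qquad
\int_{-\pi}^\pi|\Psi(\theta)|\,d\theta\leq C_k\sqrt n.
\]
Take moduli in \eqref{eq:inversion} and use
$|u_n(\theta)|\leq e^{-cn\theta^2}G_n|x|+y_n(\theta)$. Since $y_n$ is a
continuous $E$-valued function, we obtain the asserted order inequality
with
\[
y=\frac1{2\pi}\int_{-\pi}^\pi|\Psi(\theta)|\,y_n(\theta)\,d\theta.
\]
By \eqref{eq:Gaussian}, $\|y\|\leq C_k\sqrt n\,e^{-cn}\|x\|$. Replacing
$c$ by $c/2$ completes the proof.
\end{proof}

\begin{remark}
The error term cannot be dropped. If $T$ is one half of the right shift
on $\ell^1(\N_0)$, then the $n$-th coordinate of $T^ne_0$ is $2^{-n}$,
while that of $G_ne_0$ is comparable to $2^{-n}n^{-1/2}$.
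\end{remark}

\begin{cor}\label{corNorm}
Let $T$ be as in Theorem~\ref{thmDomination}, and let $k\in\N_0$.
\begin{enumerate}[(i)]
\item We have $\|T^n(I-T)^k\|\leq C_kn^{-k/2}(1+\|G_n\|)$ for all $n\geq1$.
\item If $\|T^n\|=o(\sqrt n)$, then $\|T^n(I-T)\|\to0$.
\item If $\beta\geq0$ and $\|\Sigma_{a,L}\|\leq CL(1+a/L)^\beta$ for all
$a\geq0$ and $L\geq1$, then
\[
\|T^n(I-T)^k\|=O\big(n^{(\beta-k)/2}\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Taking norms in Theorem~\ref{thmDomination} gives (i). In (ii), for
each $\eps>0$ we have $\|T^j\|\leq\eps\sqrt j+C_\eps$ for all $j$. By
Jensen's inequality, $\|G_n\|\leq\eps\sqrt{n+1}+C_\eps$, and (i)
applies. For (iii), take $L=\lceil\sqrt n\rceil$ and
$t=n/L\leq\sqrt n$ in \eqref{eq:G-upper}. Since
$1+m\leq(1+t)(1+|m-t|)$,
\[
\|G_n\|\leq C\sum_{m\geq0}e^{-|m-t|/4}(1+m)^\beta
\leq C(1+t)^\beta\leq Cn^{\beta/2},
\]
and we conclude again by (i).
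\end{proof}

\section{The Katznelson--Tzafriri conclusion under Ces\`aro boundedness}

\begin{thm}\label{thmCesaro}
Let $T$ be a positive Ces\`aro bounded operator on a Banach lattice $E$
such that $\sigma(T)\subseteq\D\cup\{1\}$.
\begin{enumerate}[(i)]
\item For every $k\in\N_0$, we have $\|T^n(I-T)^k\|=O(n^{(1-k)/2})$. If
$T$ is mean ergodic, in particular if $E$ is reflexive, then
$T^n(I-T)\to0$ strongly.
\item If $E$ has non-trivial concavity or non-trivial convexity, there
is $\eps>0$, depending only on $E$ and $C_{\mathrm{ces}}(T)$, such that
\[
\|T^n(I-T)^k\|=O\big(n^{(1-k)/2-\eps}\big)\qquad(k\in\N_0).
\]
In particular, $\|T^{n+1}-T^n\|=O(n^{-\eps})$.
\item If $E$ has non-trivial convexity, $\eps$ can be chosen so that,
for all $x\in E$ and $N\geq1$, there is $x_N\in E_+$ with
\[
|T^{n+1}x-T^nx|\leq x_N\quad(n\geq N),\qquad
\|x_N\|\leq CN^{-\eps}\|x\|.
\]
\end{enumerate}
\end{thm}

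For (ii) and (iii) we need to know that a short block carries only a
small part of a Ces\`aro sum. We adapt the iteration over scales from
\cite{ArnoldGap} and \cite[Theorem~5.2]{Arnold}, where it is applied to
single powers. Here the position of the block is allowed to vary, which
will give the maximal inequality. The spectral condition is not needed
for this step.

\begin{lemma}\label{lemBlocks}
Let $F$ be $q$-concave with constant $M$, where $1\leq q<\infty$, and
let $S$ be a positive Ces\`aro bounded operator on $F$. Put
$K=C_{\mathrm{ces}}(S)$ and
\[
\kappa=\frac1q\log_3\big(1+(2KM)^{-q}\big)\in(0,1).
\]
Then, for $1\leq L\leq N$ and $y_N,\ldots,y_{2N}\in F_+$,
\[
\Big\|\sum_{a=N}^{2N}\Sigma_{a,L}(S)y_a\Big\|
\leq9KML\Big(\frac NL\Big)^{1-\kappa}\Big\|\sum_{a=N}^{2N}y_a\Big\|.
\]
\end{lemma}

\begin{proof}
Put $y=\sum_ay_a$, and define
\[
f_l=\sum_{a=N}^{2N}S^{a+L-1-l}y_a\quad(0\leq l<N),\qquad
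v(m)=\sum_{l=0}^{m-1}f_l\quad(1\leq m\leq N).
\]
We have to estimate $v(L)$. Since $0\leq v(m)\leq\Sigma_{0,3N}(S)y$,
\begin{equation}\label{eq:v-upper}
\|v(m)\|\leq3KN\|y\|.
\end{equation}
Note that $S^jf_l=f_{l-j}$ for $j\leq l$. If $3m\leq N$ and
$m\leq j<2m$, then
\[
S^j\big(v(3m)-v(m)\big)\geq\sum_{l=j}^{j+m-1}S^jf_l=v(m).
\]
Summing over these $j$ gives $mv(m)\leq\Sigma_{0,2m}(S)(v(3m)-v(m))$,
and so
\begin{equation}\label{eq:v-step}
\|v(m)\|\leq2K\|v(3m)-v(m)\|.
\end{equation}

Choose $J\geq0$ with $3^JL\leq N<3^{J+1}L$. For $0\leq j\leq J$, set
\[
s_j=\|v(L)\|^q+\sum_{l=0}^{j-1}\|v(3^{l+1}L)-v(3^lL)\|^q.
\]
By \eqref{eq:concave}, $s_j\leq M^q\|v(3^jL)\|^q$. For $j<J$,
\eqref{eq:v-step} then gives $s_j\leq(2KM)^q(s_{j+1}-s_j)$, that is,
$s_{j+1}\geq3^{q\kappa}s_j$. Using \eqref{eq:v-upper}, we conclude that
\[
3^{J\kappa}\|v(L)\|\leq s_J^{1/q}\leq3KMN\|y\|.
\]
Since $3^J>N/(3L)$, the lemma follows.
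\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCesaro}]
Let $K=C_{\mathrm{ces}}(T)$. By positivity,
\begin{equation}\label{eq:trivial-block}
\|\Sigma_{a,L}\|\leq\|\Sigma_{0,a+L}\|\leq KL(1+a/L).
\end{equation}
Corollary~\ref{corNorm}(iii) with $\beta=1$ gives the estimate in (i).
Thus the operators $T^n(I-T)$ are uniformly bounded. They vanish on
$\ker(I-T)$, and they tend to zero pointwise on $(I-T)E$ by the case
$k=2$. If $T$ is mean ergodic, the sum of these two subspaces is dense,
and strong convergence follows. If $E$ is reflexive, the mean ergodic
theorem applies, since $T$ is Ces\`aro bounded and $\|T^n\|=o(n)$.

Suppose that $E$ has non-trivial concavity. For $a\geq L$, apply
Lemma~\ref{lemBlocks} with $S=T$, $N=a$ and only $y_N$ nonzero. For
$a<L$, use \eqref{eq:trivial-block}. We get
$\|\Sigma_{a,L}\|\leq CL(1+a/L)^{1-\kappa}$, and
Corollary~\ref{corNorm}(iii) gives (ii) with $\eps=\kappa/2$.

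Suppose now that $E$ has non-trivial convexity. Then
Lemma~\ref{lemBlocks} applies to $S=T^*$ on $E^*$. Let $x\in E_+$,
$\varphi\in E_+^*$ and $N\geq L$. With functionals $\varphi_a$ given by
\eqref{eq:sup},
\[
\Big\langle\bigvee_{a=N}^{2N}\Sigma_{a,L}x,\varphi\Big\rangle
=\Big\langle x,\sum_{a=N}^{2N}\Sigma_{a,L}(T^*)\varphi_a\Big\rangle
\leq CL\Big(\frac NL\Big)^{1-\kappa}\|x\|\,\|\varphi\|.
\]
Also, $\Sigma_{a,L}x\leq\Sigma_{0,2L}x$ for $a\leq L$. Cover $[0,N]$ by
$[0,L]$ and the intervals $[2^lL,2^{l+1}L]$ with $2^lL\leq N$. Summing
a geometric series, we obtain
\begin{equation}\label{eq:max-block}
\Big\|\bigvee_{a=0}^{N}\Sigma_{a,L}x\Big\|
\leq CL(1+N/L)^{1-\kappa}\|x\|\qquad(N\geq0,\ L\geq1).
\end{equation}
As before, this gives (ii) with $\eps=\kappa/2$.

To prove (iii), fix $x\in E$ and $N\geq1$, and let
$L=\lceil\sqrt{2N}\rceil$. For $N\leq n<2N$ we have
$\sqrt n\leq L\leq3\sqrt n$. In particular $n/L\leq L$, so
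$|m-n/L|\geq m/2$ whenever $m>2L$. Hence \eqref{eq:G-upper} gives
\[
G_n|x|\leq\frac CL\bigvee_{a=0}^{2L^2}\Sigma_{a,L}|x|
+\frac CL\sum_{m>2L}e^{-m/8}\,\Sigma_{mL,L}|x|.
\]
The right-hand side does not depend on $n$. By \eqref{eq:max-block} and
\eqref{eq:trivial-block}, its norm is at most $CL^{1-\kappa}\|x\|$.
Theorem~\ref{thmDomination} with $k=1$ therefore yields
\[
\Big\|\bigvee_{n=N}^{2N-1}|T^n(I-T)x|\Big\|
\leq C\big(N^{-1/2}L^{1-\kappa}+Ne^{-cN}\big)\|x\|
\leq CN^{-\eps}\|x\|.
\]
We take for $x_N$ the sum of these suprema over the blocks starting at
$N,2N,4N,\ldots$.
\end{proof}

The following special case answers \cite[Question~8.2]{Arnold}.

\begin{cor}\label{corLp}
Let $1\leq p\leq\infty$, and let $T$ be a positive Ces\`aro bounded
operator on an $L^p$-space. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma(T)\subseteq\D\cup\{1\}$;
\item $\|T^{n+1}-T^n\|\to0$;
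\item $\|T^{n+1}-T^n\|=O(n^{-\eps})$ for some $\eps>0$.
\end{enumerate}
If they hold and $p>1$, then for some $\eps>0$,
\[
\Big\|\sup_{n\geq N}|T^{n+1}f-T^nf|\Big\|_p\leq CN^{-\eps}\|f\|_p
\qquad(f\in L^p,\ N\geq1).
\]
In particular, $T^{n+1}f-T^nf\to0$ almost everywhere.
\end{cor}

\begin{proof}
For $\lambda\in\sigma(T)$ we have
$|\lambda|^n|1-\lambda|\leq\|T^{n+1}-T^n\|$, so (ii) implies (i). The
rest follows from Theorem~\ref{thmCesaro}.
\end{proof}

Some assumption on $E$ is necessary in Theorem~\ref{thmCesaro}(ii). In
the next example, and again in Section~\ref{secACB}, we use operators
of the form $T=(I+W)/2$ with $r(W)\leq1$. They satisfy
\eqref{eq:spec}, and the binomial formula gives
\[
T^n(I-T)=\sum_{j=0}^{n+1}d_n(j)W^j,\qquad
d_n(j)=2^{-n-1}\binom{n+1}{j}\frac{n+1-2j}{n+1}.
\]
Put $m_n=\lfloor n/2\rfloor$ and $L_n=\lfloor\sqrt n\rfloor$. By
Stirling's formula, for all large $n$,
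\begin{equation}\label{eq:dn}
d_n(j)\geq\frac cn\qquad(m_n-3L_n\leq j\leq m_n-L_n).
\end{equation}

\begin{example}\label{exLattice}
Let $E$ be the Tandori sequence space, that is, the Banach lattice of
all $x=(x_j)_{j\geq0}$ such that
\[
\|x\|=\sum_{l=0}^\infty\tilde x_l<\infty,
\qquad\text{where }\tilde x_l=\sup_{j\geq l}|x_j|.
\]
Let $W$ be the right shift, and let $g_m$ be the indicator function of
$\{0,\ldots,m-1\}$, so that $\|g_m\|=m$. We have
$\Sigma_{0,N}(W)g_m\leq\min\{m,N\}g_{m+N}$, and this vector has norm at
most $2Nm$. Every $x\in E$ satisfies
\[
|x|\leq\sum_{m\geq1}(\tilde x_{m-1}-\tilde x_m)g_m,\qquad
\sum_{m\geq1}m(\tilde x_{m-1}-\tilde x_m)=\|x\|.
\]
Hence $C_{\mathrm{ces}}(W)\leq2$, and in particular $r(W)\leq1$.

Let $T=(I+W)/2$. Since $\sum_n2^{-n}\binom nj=2$ for each $j$, we have
$\Sigma_{0,N}(T)\leq2\Sigma_{0,N}(W)$. Thus $T$ is positive and
Ces\`aro bounded, and it satisfies \eqref{eq:spec}. By \eqref{eq:dn},
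however,
\[
\|T^n(I-T)e_0\|\geq(m_n-L_n)\,d_n(m_n-L_n)\geq c
\]
for all large $n$, so $T^n(I-T)$ does not even tend to zero strongly.
Likewise $\|T^ne_0\|\geq m_n2^{-n}\binom n{m_n}\geq c\sqrt n$. The
estimates of Theorem~\ref{thmCesaro}(i) for $k=0,1$ are therefore
attained, and $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$ in
Corollary~\ref{corNorm}(ii).
\end{example}

\section{Optimal rates under absolute Ces\`aro boundedness}
\label{secACB}

In the next theorem the lattice is arbitrary. The number $1/\beta$ is
the self-improvement threshold found in \cite[Theorem~3.1]{Arnold}.

\begin{thm}\label{thmACB}
Let $1\leq p<\infty$, and let $T$ be a $p$-absolutely Ces\`aro bounded
operator on a Banach lattice, with $K=C_{p,\mathrm{ac}}(T)>1$. Assume
that $\sigma(T)\subseteq\D\cup\{1\}$ and that $T^d$ is positive for
some $d\geq1$. Then, for every $k\in\N_0$,
\[
\|T^n(I-T)^k\|=O\big(n^{(\beta-k)/2}\big),
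\qquad\text{where }\beta=\frac{K-1}{pK}.
\]
\end{thm}

\begin{proof}
We first prove that, for all $x$ and all $a\geq0$, $L\geq1$,
\begin{equation}\label{eq:ACB-block}
\sum_{j=a}^{a+L-1}\|T^jx\|\leq CL(1+a/L)^\beta\|x\|.
\end{equation}
To do so, we run the argument of \cite[Proposition~3.1]{CCEL} in the
equivalent norm used in \cite[Theorem~3.1]{Arnold},
\[
\|x\|_L=\Big(\sum_{j=0}^{L-1}\|T^jx\|^p\Big)^{1/p}\leq(KL)^{1/p}\|x\|.
\]
Interchanging two sums shows that $T$ is $p$-ACB with constant at most
$K$ for this norm. Let $u_j=\|T^j\|_L^p$. For each $0\leq m<L$ we have
$\sum_{j=L}^{2L-1}\|T^jx\|^p\leq2KL\|T^mx\|^p$. Averaging over $m$
bounds this sum by $2K\|x\|_L^p$. Hence
\begin{equation}\label{eq:u-small}
u_j\leq1+2K\leq3K\qquad(0\leq j\leq L).
\end{equation}

Let $a>L$. We may assume that $T^a\neq0$, and we put
$s_n=\sum_{j=1}^nu_j^{-1}$ for $1\leq n\leq a$. Summing the inequalities
$u_j^{-1}\|T^nx\|_L^p\leq\|T^{n-j}x\|_L^p$ over $1\leq j\leq n$ gives
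$u_ns_n\leq Kn$. Thus, for $n\geq2$,
\[
s_{n-1}=s_n-u_n^{-1}\leq\Big(1-\frac1{Kn}\Big)s_n\leq e^{-1/(Kn)}s_n.
\]
By \eqref{eq:u-small}, $s_L\geq L/(3K)$, and so
\[
s_a\geq\frac L{3K}\Big(\frac{a+1}{L+1}\Big)^{1/K}
\geq\frac L{6K}\Big(\frac aL\Big)^{1/K},
\qquad
u_a\leq\frac{Ka}{s_a}\leq6K^2\Big(\frac aL\Big)^{p\beta}.
\]
By H\"older's inequality, the left-hand side of \eqref{eq:ACB-block} is
at most
\[
L^{1-1/p}\|T^ax\|_L\leq L(Ku_a)^{1/p}\|x\|.
\]
This proves \eqref{eq:ACB-block} for $a>L$. For $a\leq L$ we use
\eqref{eq:u-small} instead.

The positive operator $S=T^d$ satisfies \eqref{eq:spec}. By
\eqref{eq:ACB-block} with $da$ and $dL$ in place of $a$ and $L$, we have
$\|\Sigma_{a,L}(S)\|\leq CL(1+a/L)^\beta$. Corollary~\ref{corNorm}(iii)
gives $\|S^n(I-S)^k\|=O(n^{(\beta-k)/2})$. Finally,
$I+T+\cdots+T^{d-1}$ is invertible by \eqref{eq:spec}, and
$I-T=(I-S)(I+T+\cdots+T^{d-1})^{-1}$. The estimate for $T$ follows.
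\end{proof}

The rate for $T^{n+1}-T^n$ is attained for every $p$ and every $K>1$.

\begin{example}\label{exSharp}
Let $\beta=(K-1)/(pK)$, and let $W$ be the operator on $\ell^p(\N)$
with $We_1=0$ and $We_j=(j/(j-1))^\beta e_{j-1}$ for $j\geq2$. By
\cite[Example~3.2]{Arnold}, $C_{p,\mathrm{ac}}(W)=K$. Taking a convex
combination with the identity does not increase this constant
\cite[Lemma~7.3]{Arnold}. So $T=(I+W)/2$ is positive, satisfies
\eqref{eq:spec}, and has $C_{p,\mathrm{ac}}(T)\leq K$.

For large $n$, let $x$ be the sum of the vectors $e_j$ with
$m_n-2L_n<j\leq m_n-L_n$. Then $\|x\|_p=L_n^{1/p}$. For
$1\leq l\leq L_n$, \eqref{eq:dn} gives
\[
\big(T^n(I-T)x\big)_l
=\sum_{j=m_n-2L_n+1}^{m_n-L_n}d_n(j-l)\Big(\frac jl\Big)^\beta
\geq\frac{cL_n}n\Big(\frac n{4L_n}\Big)^\beta.
\]
Hence $\|T^n(I-T)\|\geq cn^{(\beta-1)/2}$. In view of
Theorem~\ref{thmACB}, this also shows that $C_{p,\mathrm{ac}}(T)=K$.
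\end{example}

\begin{remark}
Abbar, Arnold and Coine \cite[Theorem~2.1]{AAC} proved that a positive
absolutely Ces\`aro bounded operator on $L^p$, $1<p<\infty$, is
$p$-ACB. In the exact setting of \cite[Question~8.2]{Arnold}, with
$K=C_{p,\mathrm{ac}}(T)>1$, Theorem~\ref{thmACB} therefore gives the
optimal bound
\[
\|T^{n+1}-T^n\|=O\Big(n^{-\frac{p-1}{2p}-\frac1{2pK}}\Big).
\]
\end{remark}

\section{Power growth under Kreiss conditions}
\label{secKreiss}

An operator $T$ with $r(T)\leq1$ is \emph{strongly Kreiss bounded} if
\[
\|(\lambda I-T)^{-n}\|\leq C(|\lambda|-1)^{-n}\qquad(|\lambda|>1,\ n\geq1),
\]
and \emph{Kreiss bounded} if this holds for $n=1$. The strong Kreiss
condition is the discrete counterpart of the Hille--Yosida condition.
For positive operators, it turns out to characterize power boundedness
as soon as one point of $\T$ lies outside the spectrum.

\begin{thm}\label{thmKreiss}
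Let $T$ be a positive operator on a Banach lattice $E$ such that
$r(T)\leq1$ and $\T\not\subseteq\sigma(T)$.
\begin{enumerate}[(i)]
\item If $T$ is Kreiss bounded, then $\|T^n\|=O(\sqrt n)$. If, in
addition, $E$ has non-trivial concavity or non-trivial convexity, there
are $\eps>0$ and $d\geq1$ such that
\[
\|T^n\|=O(n^{1/2-\eps}),\qquad\|T^{n+d}-T^n\|=O(n^{-\eps}).
\]
\item If $\sup_n\|(2I-T)^{-n}\|<\infty$, in particular if $T$ is
strongly Kreiss bounded, then $T$ is power bounded.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $r(T)=1$. We first check that $T$ is Ces\`aro
bounded in both cases. In (i), this follows from
$\Sigma_{0,N}\leq e\sum_{j\geq0}(1+1/N)^{-j}T^j$. In (ii), put
$\ell(a)=\lfloor\sqrt a\rfloor+1$. By \eqref{eq:G-lower},
$\|\Sigma_{a,\ell(a)}\|\leq C\ell(a)$ for all $a\geq0$. The set
$\{a,\ldots,a+L-1\}$ is covered by consecutive blocks of this form
whose total length is at most $L+\sqrt{a+L}$. Hence
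\begin{equation}\label{eq:SK-block}
\|\Sigma_{a,L}\|\leq C\big(L+\sqrt{a+L}\big)\qquad(a\geq0,\ L\geq1),
\end{equation}
and the case $a=0$ is Ces\`aro boundedness.

By Abel summation, $(t-1)\|(tI-T)^{-1}\|$ is bounded for $t>1$. For
positive operators with this property, Lotz \cite[Theorem~4.7]{Lotz}
proved that $\sigma(T)\cap\T$ contains all integer powers of each of
its elements. Since this closed set misses an arc, its elements are
roots of unity of bounded order. Thus $S=T^d$ satisfies
\eqref{eq:spec} for some $d\geq1$. Moreover,
$0\leq\Sigma_{a,L}(S)\leq\Sigma_{da,dL}(T)$, so $S$ is Ces\`aro
bounded. Theorem~\ref{thmCesaro}, applied to $S$, proves (i).

In case (ii), the same comparison shows that $S$ satisfies
\eqref{eq:SK-block}, with a different constant. In particular,
$\|\Sigma_{mL,L}(S)\|\leq C(L+m)$. Taking $L=\lceil\sqrt n\rceil$ in
\eqref{eq:G-upper}, we get
\[
\|(2I-S)^{-n-1}\|\leq\frac CL\sum_{m\geq0}e^{-|m-n/L|/4}(L+m)
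\leq C\Big(1+\frac n{L^2}\Big)\leq C.
\]
By Corollary~\ref{corNorm}(i) with $k=0$, $S$ is power bounded, and
hence so is $T$.
\end{proof}

\begin{remark}
The hypothesis $\T\not\subseteq\sigma(T)$ cannot be removed from either
part, as the weighted shifts in \cite{BonillaMuller} and
\cite[Section~4]{CCEL} show. Positive Ces\`aro bounded operators are
Kreiss bounded \cite[Proposition~5.13]{CCEL}, so
Example~\ref{exLattice} shows that the bound $O(\sqrt n)$ in (i) is
optimal.
\end{remark}

\section{Concluding remarks}

Two questions are left open by our results. The first concerns the
geometry of the lattice. Theorem~\ref{thmCesaro} gives two sufficient
conditions for the Katznelson--Tzafriri conclusion, and
Example~\ref{exLattice} shows that some condition is needed.

\begin{q}
On which Banach lattices does every positive Ces\`aro bounded operator
with $\sigma(T)\subseteq\D\cup\{1\}$ satisfy $\|T^{n+1}-T^n\|\to0$?
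\end{q}

The second concerns weaker forms of positivity. Theorem~\ref{thmACB}
only requires one positive power. It does not cover the individually
eventually positive operators of \cite[Section~6]{Arnold}, for which
the orbit of each positive vector becomes positive after a time
depending on that vector. Lemma~\ref{lemCalculus} is not available in
this setting.

\begin{q}
Does Corollary~\ref{corLp} hold for individually eventually positive
operators on $L^p$, $1<p<\infty$?
\end{q}

\end{document}
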